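\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ex}{\mathsf{E}\,}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{On the relations between maximal output norms\\
of products of quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The values that the maximal output $p$-norms of finitely many tensor products
of quantum channels can take jointly are determined for all $1<p\le\infty$, up
to a common normalization and an arbitrarily small error. For general channels
the only constraint is the trivial one, supermultiplicativity. For real
channels there is one further constraint, the known two-copy identity, if $p$
is a natural number or $\infty$, and none otherwise. It follows that
multiplicativity can hold exactly for any prescribed number of copies and fail
by an arbitrary factor for one copy more. It follows also that conjugate pairs
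of channels are always multiplicative if and only if $p$ is natural or infinite.
\end{abstract}

1. Let $\mathcal H,\mathcal K,\mathcal E$ be finite dimensional Hilbert spaces
with fixed orthonormal bases. An operator
$V:\mathcal H\to\mathcal K\otimes\mathcal E$ defines the completely positive map
\[
\Phi(S)=\Tr_{\mathcal E}VSV^*,
\]
which is a {\it channel} if it preserves the trace. The {\it conjugate} map
$\bar\Phi$ is defined by the complex conjugate matrix $\bar V$, and $\Phi$ is
called {\it real} if $V$ can be chosen real. Throughout the paper
$1<p\le\infty$, $1/p+1/p'=1$, and
\[
\nu_p(\Phi)=\max_S\|\Phi(S)\|_p ,
\]
where $S$ runs over the states and $\|\cdot\|_p$ is the Schatten norm. We call
$p$ {\it integral} if $p\in\{2,3,\dots\}\cup\{\infty\}$.

Amosov, Holevo and Werner \cite{ahw} conjectured that $\nu_p$ is multiplicative
under tensor products. For depolarizing channels this was proved by Amosov and
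Holevo \cite{ah} for natural $p$, and by King \cite{king} for all $p$. In general
the conjecture is false \cite{wh}, \cite{hw}, and so is its entropic version at
$p=1$ \cite{has}. The counterexamples of \cite{hw}, \cite{has} are conjugate
pairs $\Phi\otimes\bar\Phi$, and Hastings suggested, for the entropy, that
nothing more is gained by entangling several such pairs. For the norms this
``two-letter'' conjecture reads
\begin{equation}\label{two}
\nu_p\big((\Phi\otimes\bar\Phi)^{\otimes k}\big)=\nu_p(\Phi\otimes\bar\Phi)^k .
\end{equation}
Recently Guo, Yao and Zhou \cite{gyz} proved (\ref{two}) for integral $p$; they
report that the underlying identity was found independently by Nilsson. They
also disproved (\ref{two}) for $p$ in a small neighbourhood of 1. For this they
used a construction of J.~Wang, in which additivity of the minimal output entropy
first fails at an arbitrarily high tensor power (see \cite{gyz}, Sections 1.2
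and 1.5).

One may therefore ask what is left of multiplicativity, that is, which relations
between the values of $\nu_p$ on tensor products hold for all channels. For
channels $\Phi_1,\dots,\Phi_r$ and $x\in\mathbb Z_+^r$ put
\[
\Phi^x=\Phi_1^{\otimes x_1}\otimes\dots\otimes\Phi_r^{\otimes x_r},\qquad
|x|=x_1+\dots+x_r ,
\]
and let $e_1,\dots,e_r$ be the unit vectors of $\mathbb Z_+^r$. We call a function
$F:\mathbb Z_+^r\to\mathbb R$ with $F(0)=0$ {\it attainable} if for every $n$
and every $\varepsilon>0$ there are channels $\Phi_1,\dots,\Phi_r$ and a number
$c$ such that
\begin{equation}\label{att}
\big|\log\nu_p(\Phi^x)+c|x|-F(x)\big|\le\varepsilon\qquad\mbox{for }|x|\le n .
\end{equation}
The normalization $c$ cancels from any relation that has equally many channels on
its two sides, such as multiplicativity or (\ref{two}). Product inputs show that
an attainable function is {\it superadditive}: $F(x+y)\ge F(x)+F(y)$.

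We shall prove that every superadditive function is attainable. If $p$ is not
integral, real channels suffice. If $p$ is integral, real channels attain exactly
those superadditive $F$ for which $F(2x)$ is linear in $x$. This is the theorem
of n.5. It rests on the fact, established in n.2 and n.3, that $\nu_p$ can be made
to evaluate arbitrary tensor networks. The arithmetic nature of $p$ enters the
construction through the lemma of n.4.

\bigskip

2. For $\xi\in\mathcal K\otimes\mathcal E$ let $\nn{\xi}$ be the $\ell_{2p}$-norm
of the sequence of its Schmidt coefficients. This is the Schatten $2p$-norm of
$\xi$ regarded as a matrix, so $\nn{\xi}\le\|\xi\|$ and
$\nn{\xi\otimes\eta}=\nn{\xi}\,\nn{\eta}$. Here and below the factors of type
$\mathcal K$ in a tensor product are grouped together, and so are those of type
$\mathcal E$. Put $\nn V=\max_{\|\psi\|=1}\nn{V\psi}$. Then
$\nu_p(\Phi)=\nn V^2$, and by duality of the Schatten norms
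\begin{equation}\label{dual}
\nn V=\max\{\|(Y\otimes I)V\|:\ \|Y\|_{2p'}\le1\},
\end{equation}
where $Y$ acts in $\mathcal K$.

A {\it pairing} $\pi$ of a finite set is a partition of it into pairs. Let
$\Omega^s=s^{-1/2}\sum_{j=1}^s|jj\rangle$. For a pairing of $\{1,\dots,k\}$ let
$\Omega^s_\pi\in(\mathbb C^s)^{\otimes k}$ be the product of the vectors
$\Omega^s$ placed on its pairs, and put
$\delta_\pi(\omega)=\prod_{\{i,j\}\in\pi}\delta_{\omega_i\omega_j}$. Given
dimensions $d,D,N$, we denote
\[
U_\pi=|\Omega^d_\pi\otimes\Omega^D_\pi\rangle\langle\Omega^N_\pi| ,
\]
where $\mathbb C^N,\mathbb C^d,\mathbb C^D$ play the roles of
$\mathcal H,\mathcal K,\mathcal E$.

The operators in the next lemma are a Gaussian version (cf. \cite{asw}) of the
random isometries of \cite{hw}. Sums over pairings for the outputs of random
channels are familiar from \cite{cn}, \cite{fn}, where given sequences of inputs
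are studied. We need an estimate that is uniform over all inputs.

\medskip
{\bf Lemma.} {\it Fix $m,k_0\in\mathbb N$. For each $d$ one can choose $D,N\ge d$
and real operators $X_1,\dots,X_m:\mathbb C^N\to\mathbb C^d\otimes\mathbb C^D$ so
that for all $1\le k\le k_0$ and $\omega\in\{1,\dots,m\}^k$
\begin{equation}\label{wick}
\lim_{d\to\infty}\ \nn{X_{\omega_1}\otimes\dots\otimes X_{\omega_k}
-\sum_\pi\delta_\pi(\omega)U_\pi}=0 .
\end{equation}
The sum is over the pairings of $\{1,\dots,k\}$, and is zero for odd $k$.}

\medskip
{\it Proof.} Put
\[
D=d^{5k_0},\qquad N=\lceil d^{1/p}\rceil D,\qquad \lambda=(N/D)^{1/4},
\]
so that $d^{1/(4p)}\le\lambda\le 2^{1/4}d^{1/(4p)}$. Let $G_{ja}$, where
$1\le j\le m$ and $1\le a\le d$, be $D\times N$ matrices, all of whose entries are
independent real centered Gaussian variables of variance
$\sigma^2=(ND)^{-1/2}$. Define
\[
X_j=d^{-1/4}\sum_a|a\rangle\otimes G_{ja}.
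\]
Then
$\Ex X_i\otimes X_j=\delta_{ij}|\Omega^d\otimes\Omega^D\rangle\langle\Omega^N|$.

Recall that for jointly Gaussian centered variables
\begin{equation}\label{wf}
\xi_1\cdots\xi_k=\sum_\pi\ \prod_{\{i,j\}\in\pi}\Ex\xi_i\xi_j\
:\!\!\prod_{l\ \rm unpaired}\!\!\xi_l\!:\ ,
\end{equation}
where $\pi$ runs over the pairings of all subsets of $\{1,\dots,k\}$ and the
colons denote the Wick product. The same formula, with signs $(-1)^{|\pi|}$,
expresses a Wick product through ordinary ones (\cite{jan}, Ch.~3). Let
$W_\omega=\ :\!X_{\omega_1}\otimes\dots\otimes X_{\omega_k}\!:$ be taken entrywise,
and apply (\ref{wf}) to the entries of
$X_{\omega_1}\otimes\dots\otimes X_{\omega_k}$. The complete pairings give the
sum in (\ref{wick}). Every other nonzero term has the form
$U_\pi\otimes W_{\omega'}$ with a nonempty string $\omega'$, and
$\nn{U_\pi\otimes W_{\omega'}}\le\nn{W_{\omega'}}$. Thus it is enough to show that
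$\nn{W_\omega}\to0$ in probability for each string $\omega$ of length
$1\le k\le k_0$.

Fix $Y$ in $(\mathbb C^d)^{\otimes k}$ with $\|Y\|_{2p'}\le1$, and put
$f_Y=\|(Y\otimes I)W_\omega\|$. We first estimate $\Ex f_Y$. Write
$G=k^{-1/2}(G^{(1)}+\dots+G^{(k)})$, with independent copies $G^{(l)}$ of the
whole family $G$. A product of independent centered Gaussian variables coincides
with their Wick product. Conditional expectation with respect to $G$ takes
$:\!\xi_1\cdots\xi_k\!:$ to the Wick product of the variables $\Ex(\xi_l|G)$
(\cite{jan}, Ch.~4). Hence
\[
\Ex\big(X^{(1)}_{\omega_1}\otimes\dots\otimes X^{(k)}_{\omega_k}\,\big|\,G\big)
=k^{-k/2}W_\omega ,
\]
and by Jensen's inequality
\begin{equation}\label{dec}
\Ex f_Y\le k^{k/2}d^{-k/4}\,\Ex\Big\|\sum_{a_1,\dots,a_k}Y|a_1\dots a_k\rangle
\otimes G^{(1)}_{\omega_1a_1}\otimes\dots\otimes G^{(k)}_{\omega_ka_k}\Big\| .
\end{equation}

We use the noncommutative Khintchine inequality in the following form
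(\cite{tro}, Theorem 4.1.1). If $B_j$ are $s_1\times s_2$ matrices and $g_j$ are
independent standard Gaussian variables, then
\[
\Ex\Big\|\sum g_jB_j\Big\|\le\sqrt{2\log(s_1+s_2)}\,
\max\Big\{\Big\|\sum B_jB_j^*\Big\|,\Big\|\sum B_j^*B_j\Big\|\Big\}^{1/2}.
\]
Since $\sigma^2N=\lambda^2$ and $\sigma^2D=\lambda^{-2}$, it gives, for fixed
matrices $A_a$,
\[
\Ex\Big\|\sum_aA_a\otimes G_{ja}\Big\|\le
\ell\,\big(\lambda\|{\rm row}(A_a)\|+\lambda^{-1}\|{\rm col}(A_a)\|\big),
\]
where row and col denote the block row and the block column. All our matrices
have size polynomial in $d$, so we can take $\ell=O(\sqrt{\log d})$.

Apply this bound in (\ref{dec}) to $G^{(k)}$, conditionally on the other
families. The row and the column that arise are sums of the same form in
$G^{(1)},\dots,G^{(k-1)}$, so the step can be repeated. After $k$ steps we have one
term for each set $J\subset\{1,\dots,k\}$ of positions at which the column was
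taken:
\[
\Ex f_Y\le k^{k/2}d^{-k/4}\ell^k\sum_J\lambda^{k-2|J|}\|Y_J\|,\qquad
Y_J|a_{J^c}\rangle=\sum_{a_J}Y|a\rangle\otimes|a_J\rangle .
\]
The operator $Y_J^*Y_J$ is the partial trace of $Y^*Y$ over the factors in $J$.
By H\"older's inequality
\[
\|Y_J\|^2=\max_{\|\varphi\|=1}
\Tr Y^*Y\big(|\varphi\rangle\langle\varphi|\otimes I_J\big)\le\|I_J\|_p=d^{|J|/p}.
\]
Therefore, uniformly in $Y$,
\begin{equation}\label{mean}
\Ex f_Y\le k^{k/2}d^{-k/4}\ell^k\big(\lambda+\lambda^{-1}d^{1/(2p)}\big)^k
\le k^{k/2}\big(3\ell\,d^{-1/(4p')}\big)^k\longrightarrow0 .
\end{equation}

It remains to take the maximum over $Y$. We use two standard facts (see e.g.
\cite{as}). First, $\Ex\|G_{ja}\|\le\sigma(\sqrt N+\sqrt D)\le2\lambda$. Second,
let a function of the entries of $G$ be $L$-Lipschitz for the Euclidean metric.
Then it exceeds its median (or its mean) by more than $\eta$ with probability at
most $\exp(-\eta^2/(2L^2\sigma^2))\le\exp(-\eta^2D/(2L^2))$.

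In particular, $G$ lies in the closed convex set
$\mathcal C=\{\|G_{ja}\|\le3\lambda\mbox{ for all }j,a\}$ with probability at least
$1-md\,e^{-D/2}$. On $\mathcal C$ we have $\|X_j\|\le4d$, and $X_j$ is a 1-Lipschitz
function of $G$. The inverse of (\ref{wf}) and the bound $\|Y\|\le1$ show that
$f_Y$ is $Cd^k$-Lipschitz on $\mathcal C$, with $C$ depending only on $k$. Let
$\tilde f_Y$ be the composition of $f_Y$ with the nearest point projection onto
$\mathcal C$. It is $Cd^k$-Lipschitz everywhere, and by Markov's inequality its
median is at most $4\,\Ex f_Y$ for large $d$. So by (\ref{mean}), for fixed
$\eta>0$ and large $d$,
\[
{\sf P}\{\tilde f_Y>2\eta\}\le\exp\big(-\eta^2d^{3k}/(2C^2)\big).
\]
The ball $\|Y\|_{2p'}\le1$ has a $\frac12$-net, in its own norm, with at most
$5^{2d^{2k}}$ points. Hence with probability tending to 1 we have $G\in\mathcal C$
and $f_Y\le2\eta$ at all points of the net. Since $f_Y$ is a seminorm in $Y$,
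relation (\ref{dual}) then gives $\nn{W_\omega}\le4\eta$. $\Box$

\bigskip

3. By a {\it node} with $k\ge0$ {\it legs} we mean a family of vectors
\[
T(\omega)\in\mathcal K_T\otimes\mathcal E_T,\qquad\omega\in\{1,\dots,m\}^k .
\]
The node is {\it real} if these vectors are real, and {\it scalar} if
$\mathcal K_T=\mathcal E_T=\mathbb C$. A {\it network} is a list of nodes
$T_1,\dots,T_j$, possibly with repetitions, together with a pairing $\pi$ of all
their legs. Contraction of the paired legs gives the vector
\[
Z_\pi=\sum_{\omega=(\omega^1,\dots,\omega^j)}\delta_\pi(\omega)\,
T_1(\omega^1)\otimes\dots\otimes T_j(\omega^j).
\]
Note that it involves no complex conjugation. The number $\nn{Z_\pi}^2$ is the
{\it value} of the network. It equals the product of the values of the connected
components.

Consider a finite collection of nodes, each with a {\it label} from
$\{1,\dots,r\}$, in which every label occurs. A network formed from this collection
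has {\it type} $x\in\mathbb Z^r_+$ if it contains $x_i$ nodes with label $i$. Let
$z(x)$ be the largest value of a network of type $x$, and $z(x)=0$ if there is no
such network.

\medskip
{\bf Lemma.} {\it For every $n$ and $\varepsilon>0$ there are channels
$\Phi_1,\dots,\Phi_r$ and a number $\theta>0$ such that
\[
\big|\theta^{-|x|}\nu_p(\Phi^x)-z(x)\big|\le\varepsilon\qquad
\mbox{for }1\le|x|\le n .
\]
If the nodes are real, the channels can be chosen real.}

\medskip
{\it Proof.} Take the operators $X_j$ of n.2, with $k_0$ at least the total number
of legs of any $n$ nodes. To a node $T$ with $k$ legs assign the completely
positive map $\Psi_T$ defined by
\[
V_T=\sum_\omega T(\omega)\otimes X_{\omega_1}\otimes\dots\otimes X_{\omega_k}.
\]
Its input space is $(\mathbb C^N)^{\otimes k}$ and its output space is
$\mathcal K_T\otimes(\mathbb C^d)^{\otimes k}$. By (\ref{wick}), for every list of
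$j\le n$ nodes,
\[
\nn{V_{T_1}\otimes\dots\otimes V_{T_j}-\sum_\pi Z_\pi\otimes U_\pi}\to0
\qquad(d\to\infty).
\]
The vectors $Z_\pi$ and the number of pairings do not depend on $d$. For
$\pi\ne\pi'$ we have $0\le\langle\Omega^s_\pi|\Omega^s_{\pi'}\rangle\le1/s$. So, at
the cost of a further error $o(1)$, the three systems $\{\Omega^d_\pi\}$,
$\{\Omega^D_\pi\}$, $\{\Omega^N_\pi\}$ may be replaced by orthonormal ones.

After this replacement the image of a unit vector is a block diagonal matrix with
blocks $c_\pi Z_\pi$, where $\sum|c_\pi|^2\le1$. Its norm is the $\ell_{2p}$-norm of
the numbers $|c_\pi|\,\nn{Z_\pi}$. As $2p\ge2$, the maximum of this norm is
$\max_\pi\nn{Z_\pi}$. Thus
\begin{equation}\label{lim}
\nu_p(\Psi_{T_1}\otimes\dots\otimes\Psi_{T_j})\to\max_\pi\nn{Z_\pi}^2 ,
\end{equation}
the limit being zero if the number of legs is odd.

The {\it direct sum} of maps $\Psi_v$ takes a block matrix $S=(S_{vw})$ to
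$\bigoplus_v\Psi_v(S_{vv})$. Tensor products distribute over direct sums, and by the
triangle inequality
\begin{equation}\label{sum}
\nu_p\Big(\bigoplus_v\Psi_v\Big)=\max_v\nu_p(\Psi_v).
\end{equation}
Let $\Psi_i$ be the direct sum of the maps $\Psi_T$ over the nodes with label $i$.
By (\ref{lim}) and (\ref{sum}) we can fix $d$ so that
$|\nu_p(\Psi^x)-z(x)|\le\varepsilon/2$ for $1\le|x|\le n$.

Finally, choose $\theta>0$ so small that the maps $\theta\Psi_i$ do not increase
the trace, and define the channels
\[
\Phi_i(S)=\theta\Psi_i(S)\oplus\big(\Tr S-\theta\Tr\Psi_i(S)\big)\frac{I_M}{M},
\]
where $I_M$ is the identity in $\mathbb C^M$. For a state $S$, one diagonal block of
$\Phi^x(S)$ is $\theta^{|x|}\Psi^x(S)$. The other blocks have total trace at most 1,
and each of them has a tensor factor $I_M/M$. Hence
\[
0\le\nu_p(\Phi^x)-\theta^{|x|}\nu_p(\Psi^x)\le M^{-1/p'},
\]
and it suffices to take $M$ large. Each step takes real objects to real ones. $\Box$

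\bigskip

4. For two nodes $A,B$ with one leg each, let
\[
[A,B]=\nn{\sum_\omega A(\omega)\otimes B(\omega)}^2
\]
be the value of the network that joins them. For real nodes this quantity may
violate the Cauchy--Schwarz inequality. The reason is the classical one behind the
failure of the Hardy--Littlewood majorant property \cite{hl}: a power
$|t|^{2p}$ that is not a polynomial has negative coefficients in its expansion.

\medskip
{\bf Lemma.} {\it Suppose that $p$ is not integral. For every $\gamma\ge0$ there are
real one-leg nodes $A,B$ such that}
\[
[A,A]=[B,B]=1,\qquad[A,B]=e^\gamma .
\]

{\it Proof.} Let $j=\lceil p\rceil+1$ and $M>2j$. For $s=1,\dots,M$ put
$\varphi_s=\pi s/M$ and $u_s=(\cos\varphi_s,\sin\varphi_s)$. For $0\le\tau\le1$
consider the weights $\mu^\pm_s=(1\pm\tau\cos2j\varphi_s)/M$ and the nodes
\[
T_\pm(\omega)=\sum_s(\mu_s^\pm)^{1/(2p)}u_s(\omega)\,|s\rangle\otimes|s\rangle,
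\qquad\omega=1,2 .
\]
The contraction of two such nodes is a diagonal matrix. So for $\alpha,\beta=\pm1$
\[
[T_\alpha,T_\beta]^p=\sum_{s,t}\mu^\alpha_s\mu^\beta_t\,
|\cos(\varphi_s-\varphi_t)|^{2p}=c_0+\tfrac12\alpha\beta\tau^2c_j ,
\]
where $c_l=M^{-1}\sum_s|\cos\varphi_s|^{2p}\cos2l\varphi_s$. Clearly $|c_j|\le c_0$.
As $M\to\infty$, the number $c_j$ tends to Cauchy's beta integral
\[
\frac1\pi\int_0^\pi|\cos\varphi|^{2p}\cos2j\varphi\,d\varphi
=\frac{\Gamma(2p+1)}{4^p\,\Gamma(p+j+1)\,\Gamma(p-j+1)} ,
\]
which is negative because $-1<p-j+1<0$. Fix $M$ with $c_j<0$, and multiply $T_\pm$ by
a common constant so that $[T_+,T_+]=[T_-,T_-]=1$. As $\tau$ runs over $[0,1]$, the
number $[T_+,T_-]$ then fills an interval $[1,\varrho]$ with $\varrho>1$.

Choose a natural number $l$ and a value of $\tau$ with $[T_+,T_-]=e^{\gamma/l}$. Take
for $A,B$ the $l$-th tensor powers of $T_+,T_-$, with the $l$ indices regarded as the
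index of a single leg. $\Box$

\bigskip

5. We can now describe the attainable functions.

\medskip
{\bf Theorem.} {\it Let $1<p\le\infty$, and let $F:\mathbb Z_+^r\to\mathbb R$ satisfy
$F(0)=0$.

{\rm(i)} $F$ is attainable if and only if it is superadditive.

{\rm(ii)} If $p$ is not integral, then $F$ is attainable with real channels if and
only if it is superadditive.

{\rm(iii)} If $p$ is integral, then $F$ is attainable with real channels if and only
if it is superadditive and}
\begin{equation}\label{even}
F(2x)=\sum_{i=1}^rx_iF(2e_i)\qquad\mbox{\it for all }x\in\mathbb Z_+^r .
\end{equation}

{\it Proof.} Necessity of superadditivity was noted in n.1. Necessity of
(\ref{even}) is due to \cite{gyz}, and we recall the deduction. For a positive
operator $P$ in a tensor product of several spaces, let $h(P)$ be its maximal
expectation in unit product vectors. Theorem 1 of \cite{gyz} states that
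\begin{equation}\label{gyz}
h(P\otimes\bar P)=\prod_ih(P_i\otimes\bar P_i)\qquad\mbox{for }
P=\bigotimes_iP_i,\quad P_i\ge0,
\end{equation}
where the corresponding factors of all the $P_i$ and $\bar P_i$ are grouped together.

Let $\Phi$ be real, and let $M(\psi)$ be the vector $V\psi$ regarded as a matrix. For
natural $p$ the multilinear form
\[
t(\psi_1,\dots,\psi_{2p})=\Tr M(\psi_1)M(\psi_2)^{\top}\cdots
M(\psi_{2p-1})M(\psi_{2p})^{\top}
\]
has real coefficients. Its maximal modulus on unit vectors is $\nu_p(\Phi)^p$, by
H\"older's inequality and the relation $M(\bar\psi)^\top=M(\psi)^*$. For $p=\infty$ let
$t$ be the trilinear form given by $V$, whose maximal modulus is
$\nu_\infty(\Phi)^{1/2}$. In both cases the form of a product of channels is the
product of their forms. Applying (\ref{gyz}) to the operators $|t\rangle\langle t|$,
we get $\nu_p(\Phi^{2x})=\prod_i\nu_p(\Phi_i^{\otimes2})^{x_i}$ for real channels. This
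implies (\ref{even}).

We turn to sufficiency. Fix $n$. By the lemma of n.3 it is enough to find a labelled
collection of nodes, real in cases (ii) and (iii), with $z(x)=e^{F(x)}$ for
$1\le|x|\le n$. Multiplying the nodes with label $i$ by $e^{b_i/2}$ adds $\sum b_ix_i$
to $\log z(x)$. We may therefore subtract any linear function from $F$.

The collection has the same shape in all three cases. For each $i$ it contains a
scalar node without legs, with label $i$ and value $e^{F(e_i)}$. For each $y$ with
$2\le|y|\le n$ it contains a {\it center} with $k=|y|-1$ legs, and $k$ {\it leaves} with
one leg each. These $|y|$ nodes are labelled in any way in which label $i$ is used
$y_i$ times. The $l$-th leg of the center and the leg of the $l$-th leaf are given the
{\it colour} $(y,l)$. Legs of different colours are supported on disjoint sets of
indices, so a network that pairs two different colours has value zero. We disregard
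such networks. The network consisting of the center joined to its $k$ leaves will be
called the {\it star} of $y$.

We shall choose the nodes so that

(a) the star of $y$ has value $e^{F(y)}$;

(b) every connected network of type $w$ has value at most $e^{F(w)}$.

\noindent
Then $z(x)\ge e^{F(x)}$ by (a) and by the choice of the nodes without legs. Conversely,
let a network of type $x$ have components of types $w_1,w_2,\dots$. By (b) and
superadditivity its value is at most $\exp\sum_jF(w_j)\le e^{F(x)}$. In checking (b) it
suffices to consider networks built from the center and the leaves of a single $y$.

\smallskip
{\it Case} (i). Normalize $F$ by $F(e_i)=0$, so that $F\ge0$. Let
$u=(1,\sqrt{-1})/\sqrt2$. Take the scalar nodes $e^{F(y)/2}u^{\otimes k}$ for the center
and $\bar u$ for each leaf. The contraction of $u$ with $u$ and that of $\bar u$ with
$\bar u$ vanish, while the contraction of $u$ with $\bar u$ equals 1. Hence the star is
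the only connected network with nonzero value, and this value is $e^{F(y)}$.

\smallskip
{\it Case} (ii). Again let $F(e_i)=0$, so that $F\ge0$. Take $A,B$ from the lemma of n.4
with $\gamma=F(y)$, and put
\[
\alpha=e^{-(k-1)\gamma/2},\qquad\beta=\sqrt{1-\alpha^2}.
\]
The index of each leg will be a pair $(\omega,b)$, where $\omega$ is an index of $A,B$
and $b\in\{0,1\}$. The center is
\[
g(b_1,\dots,b_k)\,A(\omega_1)\otimes\dots\otimes A(\omega_k),
\]
where $g(0,\dots,0)=\alpha$, $g(1,\dots,1)=\beta$, and $g=0$ otherwise. Each leaf is
$\delta_{b0}B(\omega)$.

Consider a connected network with $q$ centers. The sums over the indices $\omega$ and
over the bits $b$ factorize. The former contribute to the value a factor $e^\gamma$ for
each edge between a center and a leaf, and a factor 1 for every other edge. In the
latter all bits must be equal, since the network is connected.

If there are no leaves, then $q\ge2$, because the legs of one center have different
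colours. The value is then $(\alpha^q+\beta^q)^2\le1$. If there is a leaf, all bits are
zero, and the value is
\[
\prod_{j=1}^q\alpha^2e^{\gamma l_j}=\prod_{j=1}^qe^{\gamma(l_j-k+1)},
\]
where $l_j$ is the number of leaves joined to the $j$-th center. If $l_j=k$ for some
$j$, the network is the star and its value is $e^\gamma=e^{F(y)}$. Otherwise the value
is at most 1. As $F\ge0$, this proves (a) and (b).

\smallskip
{\it Case} (iii). This time normalize $F$ by $F(2e_i)=0$. By (\ref{even}) and
superadditivity, for all $x,y$,
\[
F(2x)=0,\qquad F(y)\le\tfrac12F(2y)=0,\qquad F(y+2x)\ge F(y).
\]
Choose unit vectors $u,v\in\mathbb R^2$ with $\langle u|v\rangle^2=e^{F(y)}$. Take the
scalar nodes $u^{\otimes k}$ for the center, $v$ for the first leaf and $u$ for the other
leaves. An edge between a center and a first leaf contributes the factor
$e^{F(y)}\le1$ to the value, and every other edge contributes 1. This gives (a).

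Consider a network of type $w$ with $q$ centers. Each colour occurs an even number of
times, so the number of copies of each leaf has the parity of $q$. If $q$ is even, then
$w\in2\mathbb Z_+^r$, and the value is at most $1=e^{F(w)}$. If $q$ is odd, then
$w\in y+2\mathbb Z^r_+$, and some center is joined to a first leaf. The value is then at
most $e^{F(y)}\le e^{F(w)}$. This proves (b). $\Box$

\medskip
The error $\varepsilon$ in (\ref{att}) does not prevent us from obtaining exact
equalities.

\medskip
{\bf Corollary.} {\it Let $1<p\le\infty$, $n\in\mathbb N$ and $R>1$. There is a channel
$\Phi$ such that
\[
\nu_p(\Phi^{\otimes k})=\nu_p(\Phi)^k\quad(k\le n),\qquad
\nu_p(\Phi^{\otimes(n+1)})\ge R\,\nu_p(\Phi)^{n+1}.
\]
If $p$ is not integral, $\Phi$ can be chosen real. The identity {\rm(\ref{two})} holds
for all channels and all $k$ if and only if $p$ is integral.}

\medskip
{\it Proof.} Apply the theorem with $r=1$ to the superadditive function
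$F(k)=(\log R+n+2)\lfloor k/(n+1)\rfloor$. We obtain a channel $\Phi_0$, real if $p$ is not
integral, and a number $c$ such that
\[
|\log\nu_p(\Phi_0^{\otimes k})+ck-F(k)|\le1\qquad(k\le n+1).
\]
Tensoring the output with a maximally mixed state increases $c$, so we may assume $c>1$.
Let $\Phi_1$ have a one-dimensional input, and let its output be a diagonal state of
$p$-norm $e^{1-c}$. For $\Phi=\Phi_0\oplus\Phi_1$, relation (\ref{sum}) gives
\[
\nu_p(\Phi^{\otimes k})=\max_{0\le j\le k}\nu_p(\Phi_0^{\otimes j})\,e^{(1-c)(k-j)}.
\]
For $k\le n$ the maximum is attained at $j=0$ and equals $e^{(1-c)k}$. For $k=n+1$ the
term $j=k$ is at least $R\,e^{(1-c)k}$.

If $p$ is not integral, take $n=2$ and $\Phi=\bar\Phi$ real. Then
\[
\nu_p(\Phi^{\otimes4})\ge\nu_p(\Phi^{\otimes3})\,\nu_p(\Phi)\ge
R\,\nu_p(\Phi^{\otimes2})^2 ,
\]
so (\ref{two}) fails. For integral $p$ it holds by \cite{gyz}. $\Box$

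\medskip
Thus for no $p>1$ does a fixed number of copies determine the regularized norm
$\lim_k\nu_p(\Phi^{\otimes k})^{1/k}$ of every channel. Indeed, up to that number of
copies the channel of the corollary has the same norms as the multiplicative channel
$\Phi_1$.

The theorem has two limitations. It does not cover $p=1$, where the estimate
(\ref{mean}) no longer tends to zero. It also does not say how large $c$ has to be in
(\ref{att}). In particular, it does not determine the best exponent in the weak
multiplicativity inequality of \cite{mon}, \cite{gyz} when $p$ is not integral.

\end{document}
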